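\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Quad}{Quad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\eps}{\varepsilon}

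\begin{document}
\title[Conics and Hilbert's Tenth Problem]{Conics, complementary subrings and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dihedral class fields are used to divide the primes into two recursive sets $S$ and $T$ so that solvability of $x^2+ay^2=b$ is undecidable both in $\Z[1/S]$ and in $\Z[1/T]$. The degree and the number of unknowns are the least possible. More generally, for each finite recursive partition of the primes of a number field, taken up to sets of density zero, we determine exactly which degrees and numbers of unknowns can be made undecidable in all the corresponding subrings.
\end{abstract}
\maketitle

\section{Hilbert's Tenth Problem}

By the theorem of Davis, Putnam, Robinson and Matijasevi\v{c} \cite{dpr,mat}, no algorithm decides whether a polynomial equation with integer coefficients can be solved in $\Z$. The same question can be asked about any subring of $\Q$. These subrings are the rings $\Z_S=\Z[1/S]$, where $S$ is a set of primes. Poonen \cite{poonen} proved undecidability for certain recursive sets $S$ of density~$1$. Eisentr\"ager and Everest then obtained it for two sets which are {\it exactly complementary}, meaning that each prime lies in exactly one of them.

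\begin{theorem}[Eisentr\"ager and Everest \cite{ee}]\label{EE}
For some pair $S,T$ of exactly complementary recursive sets of primes, Hilbert's Tenth Problem is undecidable over $\Z_S$ and over $\Z_T$.
\end{theorem}

Work of 2026, recalled in Section~\ref{background}, gives undecidability over $\Q$ and hence over every $\Z_S$. It leaves open how simple the equations in Theorem~\ref{EE} can be. Quadratic equations in any number of unknowns are decidable over $\Q$ by the Hasse--Minkowski Theorem, and over $\Z$ by a theorem of Siegel \cite{siegel}. Nevertheless, they suffice for Theorem~\ref{EE}.

\begin{theorem}\label{rational}
There are exactly complementary recursive sets of primes $S,T$ with the following property. For each of the rings $\Z_S$ and $\Z_T$, no algorithm decides, given positive integers $a$ and $b$, whether
$$x^2+ay^2=b$$
has a solution in that ring. Given any recursive function $g$, one can arrange that $S$ agrees with $\{p:p\equiv1 \bmod 4\}$ outside a sequence of primes $p_1,p_2,\dots$ with $p_j>g(j)$.
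\end{theorem}

Neither the degree nor the number of unknowns can be lowered, because linear equations, and equations in one unknown, are decidable whenever $S$ is recursive. In \cite{ee} it was asked whether undecidability might be lifted from two complementary rings to $\Q$. Theorem~\ref{rational} shows that no general lifting of this kind can preserve the degree.

It is natural to ask which other partitions behave in this way, and what happens for the rest. We answer this over an arbitrary number field $K$. Let $\PP$ be the set of non-zero prime ideals of $\OO_K$, and for $S\subseteq\PP$ put
$$\OO_S=\{x\in K:\ord_\pp x\ge0\mbox{ for all }\pp\notin S\}.$$
Density means natural density with respect to the norm $\mathbf N\pp$. An equation is a single polynomial equation with coefficients in $\OO_K$. For a quadratic extension $L/K$, write $\eta_L$ for its character, $\PP_L^+$ for the set of primes which split in $L$, and $\PP_L^-$ for the set of inert primes.

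\begin{definition}
A {\it recursive partition} is a list $(W_1,\dots,W_t)$, with $t\ge2$, of pairwise disjoint recursive sets, possibly empty, whose union is $\PP$. Two such partitions $(W_i)$ and $(S_i)$ are {\it close} if $S_i$ differs from $W_i$ by a set of density zero for every $i$. A set $W\subseteq\PP$ is {\it one-sided} if $W\setminus\PP_L^\eps$ has density zero for some quadratic extension $L/K$ and some sign $\eps$.
\end{definition}

\begin{theorem}\label{main}
Let $(W_1,\dots,W_t)$ be a recursive partition of the primes of a number field, and let $n,d\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a recursive partition $(S_i)$ close to $(W_i)$ such that solvability of equations of degree at most $d$ in $n$ unknowns is undecidable over every $\OO_{S_i}$.
\item[(b)] $n\ge2$, and either $d\ge3$, or $d=2$ and every $W_i$ is one-sided.
\end{enumerate}
\end{theorem}

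In degree $2$ we prove more. Let $\Quad(S)$ be the problem of deciding whether an equation of degree at most $2$, in any number of unknowns, has a solution in $\OO_S$.

\begin{theorem}\label{quadratic}
\mbox{}
\begin{enumerate}
\item[(a)] If $S$ is recursive and not one-sided, then $\Quad(S)$ is decidable. In particular this holds for all recursive sets of upper density greater than $1/2$.
\item[(b)] Let $(W_i)$ be a recursive partition and let $I$ be the set of $i$ for which $W_i$ is one-sided. For $i\in I$ let $D_i\subseteq\{0,1,2,\dots\}$ be any recursively enumerable set. There are a recursive partition $(S_i)$ close to $(W_i)$ and recursive sequences $a_{i,e},b_{i,e}\in\OO_K$ such that, for $i\in I$,
$$x^2-a_{i,e}y^2=b_{i,e}\mbox{ is solvable in }\OO_{S_i}\iff e\in D_i,$$
and $\Quad(S_i)$ is Turing equivalent to $D_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{densities}
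\mbox{}
\begin{enumerate}
\item[(a)] If $(S,T)$ is a recursive partition and $\Quad(S)$, $\Quad(T)$ are both undecidable, then, up to order and sets of density zero, $S$ and $T$ are the split and the inert primes of a quadratic extension.
\item[(b)] Let $t\ge2$ and let $\delta_1,\dots,\delta_t\ge0$ be computable real numbers with sum $1$. There is a recursive partition with these densities for which cubic equations in two unknowns are undecidable over all $t$ rings. The same statement holds for quadratic equations if and only if every $\delta_i\le1/2$.
\end{enumerate}
\end{corollary}

The undecidability results require the freedom to move a set of primes of density zero. They do not determine the least number of unknowns for a ring prescribed exactly, such as $\Z$ or $\Q$.

\subsection{Background Results}\label{background}
Perlega \cite{perlega} showed that the sets in Theorem~\ref{EE} can have arbitrary computable densities. Eisentr\"ager, Everest and Shlapentokh \cite{ees} treated partitions into $t$ sets, altered on a set of density zero, over any number field with an elliptic curve of rank one. Such a curve always exists, by Koymans and Pagano \cite{kp} and by Zywina \cite{zywina}. The proofs in \cite{poonen,ee,perlega,ees} construct diophantine models of the integers and then appeal to undecidability over $\Z$.

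In 2026 a preprint of OpenAI \cite{openai} gave a negative answer over $\Q$. Bhargava and Burungale \cite{bb1} showed that $\Z$ is diophantine over $\Q$, and Sun \cite{sun} gave a definition with $26$ unknowns. In \cite{bb2}, undecidability is obtained for every subring of a totally real field, with equations of degree $4$ in a bounded number of unknowns, and the definability of $\Z$ in any number field is deduced from the $abc$ conjecture. These results cover far more rings than ours, but they give no undecidability for equations of degree $2$ or $3$, or in two unknowns. We use none of them, nor the undecidability of $\Z$.

Our method is closer to that of Kramer and Miller \cite{km} and Miller \cite{miller}. They encode information in subrings of $\Q$ by means of the non-trivial solutions of $x^2+qy^2=1$, which need denominators from a Chebotarev set, and Miller remarks that this yields a recursive subring with an undecidable problem. We borrow this idea. In those papers the trivial solutions are excluded by side conditions, which raise the degree and the number of unknowns. The conics constructed here need no side conditions. Moreover, all the primes which control them lie on one fixed side of a quadratic extension, and either side can be used. This is what makes complementary rings possible. Turing degrees are then prescribed by settling one question at each stage, in the spirit of \cite{emps}.

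For Theorem~\ref{quadratic}(a) we use the classical description of integral points on quadrics by class groups and spinor genera; see \cite{ctx,wx} for modern accounts. For a fixed torus, finiteness of the obstruction relative to a set of primes of positive density is studied by Rapinchuk and Tralle \cite{rt}. Proposition~\ref{finite} gives finiteness for all one-dimensional tori together. For cubics we follow \cite{poonen,ee} in using primitive divisors to keep points from being integral.

\section{Conics}

We use freely that unit groups, ray class groups, class fields and Artin symbols of explicitly given number fields can be computed \cite{cohen}.

\begin{definition}
A set $X\subseteq\PP$ is {\it Frobenian}, defined over a finite Galois extension $K'/K$, if it differs by a finite set from the set of unramified primes whose Frobenius lies in a given union $C$ of conjugacy classes of $\Gal(K'/K)$. It is described by $K'$, $C$ and the finite set.
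\end{definition}

Boolean combinations of Frobenian sets are Frobenian and can be computed. By Chebotarev's Theorem, $X$ is infinite precisely when $C\ne\emptyset$. So we can decide whether $X$ is infinite, and list it if it is not.

\begin{proposition}\label{conic}
Suppose given a quadratic extension $L/K$, a sign $\eps$, a finite set $Z\subset\PP$ and infinite Frobenian sets $X_1,\dots,X_r\subseteq\PP_L^{-\eps}$, with $r\ge1$. One can compute $a,b\in\OO_K$ and Frobenian sets $A\subseteq B\subseteq\PP_L^{-\eps}\setminus Z$ such that, for all $S\subseteq\PP$:
\begin{enumerate}
\item[(i)] $A$ is an infinite subset of $X_1$, and every $X_j\setminus B$ is infinite;
\item[(ii)] if $S\cap B=\emptyset$ then $x^2-ay^2=b$ has no solution in $\OO_S$;
\item[(iii)] if $S\cap A\neq\emptyset$ then it has a solution in $\OO_S$.
\end{enumerate}
\end{proposition}

\begin{example}
Both signs can be seen with $L=\Q(i)$. The equation $x^2+17y^2=2$ has the solution $(1/3,1/3)$, and every rational solution has a prime $p\equiv3\bmod4$ in a denominator. Indeed, the class group of $\Q(\sqrt{-17})$ is cyclic of order $4$, the prime above $2$ has order $2$, and the primes of order $4$ lie over such $p$. The equation $x^2+169y^2=17$ has the solution $(16/5,1/5)$, and every rational solution has a prime $p\equiv1\bmod4$ in a denominator. Otherwise $x+13yi$ would lie in $\Z[13i]$, which has no element of norm $17$.
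\end{example}

\subsection{Dihedral Extensions}
By the {\it rotations} in a dihedral group of order $6$ or $8$ we mean its cyclic subgroup of index $2$.

\begin{lemma}\label{dihedral}
Let $L,\eps,Z$ be as above and let $K'/K$ be a finite Galois extension containing $L$. One can compute a dihedral extension $M/K$, of degree $8$ if $\eps=+1$ and $6$ if $\eps=-1$, with the following properties, where $F$ is the fixed field of the rotations.
\begin{enumerate}
\item[(a)] $M\cap K'=L$.
\item[(b)] The set of $\sigma\in\Gal(M/K)$ with $\eta_L(\sigma)=-\eps$ contains all elements of order greater than $2$, and an element of order at most $2$.
\item[(c)] $M/F$ is unramified at every place, finite or infinite, which does not lie above $\PP_L^{-\eps}\setminus Z$.
\item[(d)] The decomposition groups above $Z$ have order at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof of Lemma \ref{dihedral}]
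Put $\ell=2$ if $\eps=+1$ and $\ell=3$ if $\eps=-1$. Enlarge $Z$ so that it contains the primes dividing $6$, and so that the primes above it generate the class group of $L$. Let $Z'$ consist of the infinite places of $L$ and those above $Z$. If $U$ is the group of $Z'$-units of $L$, then the idele class group of $L$ is
\begin{equation}\label{ideles}
\Big(\prod_{w\in Z'}L_w^*\times\prod_{w\notin Z'}\OO_w^*\Big)\Big/U.
\end{equation}
Since $U$ is finitely generated, we can choose a prime $\mathfrak f\notin Z$ of $K$ which splits completely in $K'(\mu_\ell,U^{1/\ell})$. Write $\mathfrak f\OO_L=\fF\bar\fF$. The $\ell$-th power residue character of $\OO_\fF^*$ has order $\ell$ and is trivial on $U$. It therefore defines a character $\lambda$ of (\ref{ideles}), which is ramified exactly at $\fF$ and trivial at the places of $Z'$. Let $\lambda'$ be its transform by the non-trivial automorphism of $L/K$; this is ramified exactly at $\bar\fF$.

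If $\ell=3$, let $M$ be the class field of $\lambda/\lambda'$. The automorphism inverts this character, so $M/K$ is dihedral of degree $6$ and $F=L$. Part (b) is clear, and (c) holds because $\mathfrak f\in\PP_L^+\setminus Z$.

If $\ell=2$, let $M$ be the class field of $\langle\lambda,\lambda'\rangle$. Then $\Gal(M/L)$ is a Klein four-group. It is the product of the inertia groups at $\fF$ and $\bar\fF$, which are conjugate in $\Gal(M/K)$ and so are not central. Thus $\Gal(M/K)$ is non-abelian of order $8$ and contains a four-group, hence is dihedral. Outside $\Gal(M/L)$ lie the two elements of order $4$ and two of order $2$, which gives (b). Every non-trivial group of rotations contains the central involution. That involution belongs to $\Gal(M/L)$ but to no inertia group of $M/L$. Hence $M/F$ is unramified everywhere, which gives (c).

In both cases $\Gal(M/L)$ is generated by inertia groups above $\mathfrak f$, and $\mathfrak f$ is unramified in $K'$. This proves (a). The places of $Z'$ split completely in $M/L$, and (d) follows.
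\end{proof}

\begin{proof}[\sc Proof of Proposition \ref{conic}]
Choose $K'\supseteq L$ over which all the $X_j$ are defined, and take $M$ and $F=K(\sqrt D)$ from the lemma, with $D\in\OO_K$. A bar now denotes conjugation in $F/K$. Let $\psi$ be a faithful character of $\Gal(M/F)$, viewed as a character on ideals of $F$. Its conductor has no infinite part. Choose a non-zero $f\in\OO_K$ which is divisible by this conductor and whose prime factors all lie below primes ramified in $M/F$. For ideals $\mathfrak A$ of $F$ and $\mathfrak a$ of $K$ which are prime to $f$,
\begin{equation}\label{psi}
\psi(\bar{\mathfrak A})=\psi(\mathfrak A)^{-1}\quad\mbox{and}\quad\psi(\mathfrak a\OO_F)=1.
\end{equation}
These hold because reflections invert rotations, and because the transfer from a dihedral group to its rotations is trivial.

Let $B$ consist of the primes dividing $f$, together with the primes which are unramified in $M$ and have Frobenius of order greater than $2$. The latter are the primes $\pp\nmid f$ which split in $F$ as $\fP\bar\fP$ with $\psi(\fP)^2\ne1$. By (b), (c) and (d), $B\subseteq\PP_L^{-\eps}\setminus Z$. By (a) and (b), any $\sigma\in\Gal(K'/K)$ with $\eta_L(\sigma)=-\eps$ has an extension to $MK'$ whose restriction to $M$ has order at most $2$, and another whose restriction has larger order. So $X_j\setminus B$ and $X_j\cap B$ are infinite for all $j$.

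Put $m=2fD$. For a ray class $\mathcal C$ of $F$ modulo $m$, consider the set of primes in $X_1\cap B$ which do not divide $m$ and have a prime factor in $\mathcal C$. This set is Frobenian, since the ray class field is Galois over $K$. It is infinite for some $\mathcal C$. Find such a class and call the set $A$. Then (i) holds.

Fix a prime $\fP_0\in\mathcal C$ above a prime of $A$. Choose a prime $\fB\nmid m$ of $F$, split over $K$, in the ray class of $\bar\fP_0/\fP_0$. Then
$$\fB\,\fP_0/\bar\fP_0=(\alpha_0)\quad\mbox{with }\alpha_0\equiv1\bmod m,$$
where congruences are understood locally at the primes dividing the modulus. Define
$$a=f^2D,\qquad b=N_{F/K}(\alpha_0).$$
The element $b$ generates the prime below $\fB$, so it is integral and prime to $f$. Note that
\begin{equation}\label{nontrivial}
\psi(\fB)=\psi(\fP_0)^{-2}\neq1.
\end{equation}

To prove (iii), let $\pp\in S\cap A$ have the factor $\fP\in\mathcal C$. Then $\fP=(\gamma)\fP_0$ with $\gamma\equiv1\bmod m$. The element $\alpha=\alpha_0\gamma/\bar\gamma$ has norm $b$, is congruent to $1$ modulo $m$, and generates $\fB\fP/\bar\fP$. Hence $(\alpha-1)/m=u+v\sqrt D$ is integral away from $\pp$. Taking the traces of this element and of its product with $\sqrt D$ gives $2u,2Dv\in\OO_S$. Now $\alpha=x+fy\sqrt D$ with $x=1+2fDu$ and $y=2Dv$, and $(x,y)$ is the required solution.

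To prove (ii), suppose that $S\cap B=\emptyset$ and that $x,y\in\OO_S$ solve the equation. Put $\alpha=x+fy\sqrt D$. At the primes dividing $f$, both $x$ and $y$ are integral and $b$ is a unit. So $x$ is a unit there and $\alpha/x\equiv1\bmod f$ (if $f$ is a unit, this step is not needed). By (\ref{psi}), $\psi((\alpha))=1$. On the other hand, $(\alpha)\fB^{-1}$ has relative norm $1$, and $\alpha$ is integral above all primes outside $S$. Therefore
$$(\alpha)=\fB'\prod_{\pp}(\fP/\bar\fP)^{n_\pp},\qquad \fB'\in\{\fB,\bar\fB\},$$
where $\pp=\fP\bar\fP$ runs over finitely many primes of $S$ which split in $F$. None of these is in $B$, so $\psi(\fP/\bar\fP)=\psi(\fP)^2=1$. Thus $\psi((\alpha))=\psi(\fB)^{\pm1}$, contradicting (\ref{nontrivial}).
\end{proof}

\begin{remark}\label{signs}
If $K=\Q$ and $L$ is imaginary, then $M$ is totally imaginary. By (c), so is $F$. Hence $a<0<b$ in this case.
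\end{remark}

\section{Quadrics}

We now isolate the information about $S$ which is needed to solve quadratic equations. A {\it character} of a number field means a character of finite order of its idele class group, or the corresponding Galois character.

\begin{definition}
A {\it test character} $\chi$ is one of the following.
\begin{itemize}
\item A non-trivial character of $K$. Then $C(\chi)$ is the set of primes $\pp$ at which $\chi$ is unramified and $\chi(\pp)\neq1$.
\item A non-trivial character of a quadratic extension $F/K$ which is trivial on the ideles of $K$. Then $C(\chi)$ is the set of primes $\pp=\fP\bar\fP$ which split in $F$, with $\chi$ unramified at $\fP$ and $\chi(\fP)\neq1$.
\end{itemize}
In the second case conjugation inverts $\chi$, so the choice of $\fP$ is immaterial. The sets $C(\chi)$ are Frobenian.
\end{definition}

\begin{proposition}\label{oracle}
Let $S$ be recursive.
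\begin{enumerate}
\item[(a)] Linear equations, and equations in one unknown, are decidable over $\OO_S$.
\item[(b)] If $S$ is infinite, then $\Quad(S)$ is decidable with an oracle which says, for a test character $\chi$ and a finite set $\Sigma$, whether $S$ meets $C(\chi)\setminus\Sigma$.
\end{enumerate}
\end{proposition}

For instance, $\Quad(S)$ is decidable when $S$ is an infinite Frobenian set. So the sparse alteration in Theorem~\ref{rational} cannot be omitted.

\begin{proof}[\sc Proof of Proposition \ref{oracle}]
Each local question below is a first-order statement about a completion $K_v$, with parameters in $K$. Such statements are decidable, uniformly in $v$, by the decision procedures for $\mathbb R$ and $\Q_p$ \cite{tarski,ak}.

\smallskip\noindent{\it Affine spaces.}
Let $\phi:K^k\to K^n$ be a polynomial map. Its image meets $\OO_S^n$ if and only if $\phi(K_v^k)$ meets $\OO_v^n$ for each of the finitely many primes $v\notin S$ at which a coefficient of $\phi$ is not integral. Indeed, by the Chinese Remainder Theorem, a point of $K^k$ can be found close to given points at those primes and integral at all the others. This criterion is decidable. It settles linear equations. For one unknown, simply find the roots in $K$. This proves (a).

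After an affine change of coordinates over $K$, a polynomial of degree at most $2$ becomes
$$q(y_1,\dots,y_r)+y_{r+1}\quad\mbox{or}\quad q(y_1,\dots,y_r)-c,$$
where $q$ is a non-degenerate quadratic form. In the first case the zeros are the image of a polynomial map. In the second case, if $r\le1$, or if $r=2$ and $c=0$, the zeros over $K$ form a union of at most two affine subspaces. These cases are therefore settled, and we exclude them.

\smallskip\noindent{\it Reduction to the orthogonal group.}
Put $V=K^r$. The image of $\OO_K^n$ under $x\mapsto(y_1,\dots,y_r)$ is a coset $\Lambda$ of a lattice $\LL$ in $V$. The image of $\OO_S^n$ consists of the $y\in V$ lying in the completion $\Lambda_v$ for every prime $v\notin S$. We must decide whether one of these has $q(y)=c$.

The vector $y=0$ can be tested directly. By the Hasse--Minkowski Theorem we can decide whether $q(y_0)=c$ for some non-zero $y_0\in V$. Assume so, and find $y_0$. In the remaining cases $y_0^\perp$ contains an anisotropic vector. So by Witt's Theorem the group $G=\SO(q)$ acts transitively on the non-zero solutions over $K$. Put
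$$\Omega_v=\{g\in G(K_v):gy_0\in\Lambda_v\}$$
for primes $v\notin S$, and $\Omega_v=G(K_v)$ for all other places. These sets are open, and the question is whether
\begin{equation}\label{question}
\mbox{some element of $G(K)$ lies in every $\Omega_v$.}
\end{equation}
Compute a finite set $\Sigma$ of places, containing those above $2$ and $\infty$, such that for $v\notin\Sigma$ the element $c$ is zero or a unit, and $\Lambda_v=\LL_v$ is a unimodular lattice containing $y_0$. For $v\notin\Sigma$ put $U_v=\SO(\LL_v)$. Then $1\in\Omega_v$ and $U_v\Omega_v=\Omega_v$.

\smallskip\noindent{\it The case $r=2$, $c\neq0$.}
Identify $V$ with a quadratic \'etale algebra $F$ so that $y_0=1$ and $q=cN_{F/K}$. Then $G$ is the group of elements of norm $1$. Enlarge $\Sigma$ so that, outside it, $F$ is unramified and $\LL_v$ is the maximal order of $F_v$. Then $\Omega_v=U_v$ for $v\notin\Sigma\cup S$. For each prime $v\in\Sigma$, let $U_v$ be the image under $z\mapsto z/\bar z$ of a principal congruence subgroup of the units of $F_v$, so small that $U_v\Lambda_v=\Lambda_v$. With $\mathbb A_f$ the finite adeles of $K$, put
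$$\Gamma=G(\mathbb A_f)\Big/G(K)\prod_v U_v.$$
If $F=K\times K$, then $\Gamma$ is a ray class group of $K$. If $F$ is a field then, by Hilbert's Theorem 90, the map $z\mapsto z/\bar z$ identifies $\Gamma$ with a ray class group of $F$ modulo the image of the ideles of $K$. So $\Gamma$ is finite and computable, and its non-trivial characters are test characters.

Let $\Gamma_S$ be generated by the images of $G(K_v)$ for $v\in S$. A non-trivial character $\chi$ kills $\Gamma_S$ precisely when it kills $G(K_v)$ for $v\in S\cap\Sigma$, and $S$ misses $C(\chi)\setminus\Sigma$. Hence the oracle determines $\Gamma_S$.

Let $\Omega$ be the product of the $\Omega_v$ over the primes in $\Sigma\setminus S$. It is a compact union of cosets of the corresponding product of the $U_v$, so its image in $\Gamma$ can be computed. We claim that (\ref{question}) holds if and only if this image meets $\Gamma_S$. If $\gamma\in G(K)$ lies in every $\Omega_v$, then its class in $\Gamma$ is trivial, its components outside $\Sigma\cup S$ lie in the $U_v$, and its components in $S$ contribute an element of $\Gamma_S$. So its component in $\Omega$ maps into $\Gamma_S$. Conversely, suppose $\omega\in\Omega$, extended by $1$, equals $\gamma us$, with $\gamma\in G(K)$, $u\in\prod U_v$ and $s$ supported on $S$. Then $\gamma=\omega_vu_v^{-1}\in\Omega_v$ for all primes $v\notin S$. This proves the claim.

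\smallskip\noindent{\it The case $r\ge3$.}
Let $\theta$ be the spinor norm. We use three standard facts \cite[92:5, 101:8, 104:4]{omeara}.
\begin{itemize}
\item For $v\notin\Sigma$, $\theta(U_v)$ consists of the square classes of units.
\item An element of $K^*$ is a spinor norm from $G(K)$ if it is positive at each real place where $q$ is definite.
\item If $q$ is isotropic at $v_0$, then the kernel of $\theta$ on $G(K)$ is dense in the restricted product, over the primes $v\neq v_0$, of the kernels of $\theta$ on $G(K_v)$.
\end{itemize}
With $\mathbb A^*$ the ideles of $K$, now put
$$\Gamma=\mathbb A^*\Big/K^*\mathbb A^{*2}\prod_{v\notin\Sigma}\OO_v^*.$$
This finite group is dual to the group of characters of order at most $2$ which are unramified outside $\Sigma$. Let $\Delta_v$ be the image of $\theta(\Omega_v)$ in $\Gamma$. We claim that (\ref{question}) holds if and only if there are $\delta_v\in\Delta_v$, almost all trivial, whose product is $1$.

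Necessity is clear. For sufficiency, lift the $\delta_v$ to elements $g_v\in\Omega_v$, almost all equal to $1$. By the first fact we may multiply $g_v$ on the left by an element of $U_v$, for $v\notin\Sigma$, so that every $\theta(g_v)$ is the square class of one element $\alpha\in K^*$. Then $\alpha$ is positive wherever $q$ is definite, so $\alpha=\theta(\gamma)$ with $\gamma\in G(K)$. Each open set $\Omega_v\gamma^{-1}$ meets the kernel of $\theta$, and almost all of them contain $U_v$. Since $S$ is infinite there is a prime $v_0\in S\setminus\Sigma$, and $q$ is isotropic there. The third fact gives $\sigma\in G(K)$ with $\sigma\gamma\in\Omega_v$ for all primes $v\notin S$, as claimed.

For $v\in\Sigma$ the set $\Delta_v$ can be computed, since there are finitely many local square classes and each element of $G(K_v)$ is a product of at most $r$ reflections. For $v\notin\Sigma$ we have $1\in\Delta_v\subseteq\{1,[v]\}$, where $[v]$ is the class of a uniformizer $\pi$. The rotation of a hyperbolic plane with eigenvalues $\pi,\pi^{-1}$ has spinor norm $\pi$. It follows that $[v]\in\Delta_v$ in each of these cases:
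\begin{itemize}
\item $v\in S$, using any hyperbolic plane;
\item $c=0$, using such a rotation with $y_0\mapsto\pi y_0$;
\item $c\ne0$ and $y_0^\perp$ is isotropic at $v$, using a plane in $y_0^\perp$.
\end{itemize}
Otherwise $v\notin S$, $c\neq0$, $r=3$, and the unimodular binary lattice $y_0^\perp\cap\LL_v$ is anisotropic. Then $\Delta_v=\{1\}$. To see this, let $g\in\Omega_v$ and $y=gy_0$. Since $q(y-y_0)+q(y+y_0)=4c$, one of the two terms is a unit. So $y$ is taken to $y_0$ by one or two reflections in vectors with unit value of $q$. Apart from these, $g$ is a product of reflections in vectors of $y_0^\perp$, on which $q$ has even valuation. Hence $\theta(g)$ has even valuation.

In particular each $\Delta_v$ with $v\notin\Sigma$ is a group. Let $\Gamma'$ be the group they generate. Every element of $\Gamma$ is some $[v]$, by Chebotarev's Theorem. So $\Gamma'=\Gamma$ unless $r=3$, $c\neq0$ and $y_0^\perp$ is anisotropic over $K$. In that case let $\chi$ be the character of the quadratic field which splits $y_0^\perp$. Then $\Gamma'=\Gamma$ if $S$ meets $C(\chi)\setminus\Sigma$, and $\Gamma'=\ker\chi$ if not. Thus the oracle determines $\Gamma'$. Finally, (\ref{question}) holds exactly when the product set $\prod_{v\in\Sigma}\Delta_v\subseteq\Gamma$ meets $\Gamma'$.
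\end{proof}

\subsection{Finitely Many Exceptions}

\begin{proposition}\label{finite}
If $S$ is not one-sided, then $S\cap C(\chi)$ is infinite for all but finitely many test characters $\chi$.
\end{proposition}

\begin{proof}[\sc Proof of Proposition \ref{finite}]
Let $W$ be any set of primes with upper density $\delta_W>0$, and let $\pi_K(X)$ count the primes of norm at most $X$. Choose a sequence $X_k\to\infty$ along which $W$ has density $\delta_W$. There are only countably many Artin representations $\rho$ of $K$ up to isomorphism. After passing to a subsequence, all the limits
$$\langle\rho\rangle_W=\lim_{k\to\infty}\frac1{\pi_K(X_k)}\sum_{\pp\in W,\ \mathbf N\pp\le X_k}\tr\rho(\Frob_\pp)$$
exist, ramified primes being omitted. By Chebotarev's Theorem, the traces of the irreducible representations are orthonormal for the limiting average over all primes. Bessel's inequality gives
\begin{equation}\label{bessel}
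\sum_{\rho\ \mathrm{irreducible}}|\langle\rho\rangle_W|^2\le\delta_W.
\end{equation}

Since $S$ is not one-sided, every set $S\cap\PP_F^\pm$ has positive upper density, and so does $S$. Call $\chi$ {\it exceptional} if $S\cap C(\chi)$ is finite. An exceptional character of $K$ has $\langle\chi\rangle_S=\delta_S$, so there are finitely many by (\ref{bessel}). If $\chi$ is an exceptional character of a quadratic extension $F$, then its induction to $K$ satisfies
\begin{equation}\label{trace}
\tr(\Ind\chi)(\Frob_\pp)=1+\eta_F(\pp)
\end{equation}
for all but finitely many $\pp\in S$.

First fix $F$ and put $W=S\cap\PP_F^+$. By (\ref{trace}), some irreducible constituent $\rho$ of $\Ind\chi$ has $|\langle\rho\rangle_W|\ge\delta_W$. There are finitely many such $\rho$, and $\chi$ occurs in the restriction of $\rho$ to $F$. So each $F$ carries only finitely many exceptional characters.

Now suppose that infinitely many fields $F$ carry an exceptional character $\chi_F$. By (\ref{bessel}) and (\ref{trace}), all but finitely many of them satisfy
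$$\langle\Ind\chi_F\rangle_S=\delta_S+\langle\eta_F\rangle_S\ge\delta_S/2.$$
Then $\Ind\chi_F$ has an irreducible constituent $\rho$ with $|\langle\rho\rangle_S|\ge\delta_S/4$. By (\ref{bessel}) again, a single $\rho$ occurs for infinitely many $F$. It cannot have dimension $2$: since $\chi_F$ is trivial on the ideles of $K$, the determinant of $\Ind\chi_F$ is $\eta_F$, which determines $F$.

So $\rho$ is a character and $\chi_F=\rho\circ N_{F/K}$. Restricting to the ideles of $K$ gives $\rho^2=1$, and $\rho\ne1$ because $\chi_F\neq1$. Thus $\rho=\eta_L$ for a quadratic extension $L$. Put $W=S\cap\PP_L^-$. A prime of $W$ which splits in $F$ belongs to $C(\chi_F)$, so all but finitely many primes of $W$ are inert in $F$. Hence $\langle\eta_F\rangle_W=-\delta_W\neq0$ for infinitely many $F$, contradicting (\ref{bessel}).
\end{proof}

\section{Elliptic Curves}\label{elliptic}

Every number field has an elliptic curve of rank one \cite{kp,zywina}. Fix such a curve
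$$E:\quad y^2=x^3+a_4x+a_6,\qquad a_4,a_6\in\OO_K,$$
with discriminant $\Delta$; see \cite{silverman} for the basic theory. Let $P$ generate $E(K)$ modulo torsion, and let $\tau$ be the order of the torsion subgroup. Call a prime {\it good} if it does not divide $2\tau\Delta$, and {\it bad} otherwise. For good $\pp$, let $n_\pp$ be the order of $P$ modulo $\pp$. Cheon and Hahn \cite{ch} proved that every sufficiently large integer is the order of $P$ modulo some prime of good reduction. So there is an $n_0$ such that, for each $n\ge n_0$, we can find by search a good prime $\pp(n)$ with $n_{\pp(n)}=n$.

We use the affine model of $E$ whose points at infinity are the points of order $2$. At a bad prime $\pp$ the group $E(K_\pp)$ is compact and has finite torsion. So for some $j_0$, the compact groups $2^{j_0}E(K_\pp)$ at the bad primes contain no point of order $2$, and $x/y$ and $1/y$ are bounded on them. Fix a non-zero $c\in\OO_K$, divisible only by bad primes, such that
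$$z=cx/y,\qquad w=c/y$$
are integral at all bad primes on $2^{j_0}E(K)$. These functions identify the complement of the points of order $2$ with the affine cubic
\begin{equation}\label{model}
c^2w=z^3+a_4zw^2+a_6w^3,
\end{equation}
on which $O=(0,0)$. A point of this cubic is integral at a good prime $\pp$ if and only if its reduction modulo $\pp$ does not have order $2$.

For an odd prime number $q$ and $j\ge0$, put
$$G(q,j)=\{\pp\mbox{ good}:n_\pp=2^{j+1}\mbox{ or }n_\pp=2^{j+1}q\}.$$
These are the good primes at which $2^jqP$ is not integral, so $G(q,j)$ is finite and computable.

\begin{proposition}\label{cubic}
Given a prime number $q\ge n_0$ not dividing $2\tau$, one can compute a cubic polynomial $f_q\in\OO_K[X,Y]$, and a decision procedure for an infinite set $J_q$ of non-negative integers, such that for all $S\subseteq\PP$:
\begin{enumerate}
\item[(i)] if $\pp(2^jq)\notin S$ for all $j\ge0$, then $f_q$ has no zero in $\OO_S^2$;
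\item[(ii)] if $G(q,j)\subseteq S$ for some $j\in J_q$, then $f_q$ has a zero in $\OO_S^2$.
\end{enumerate}
\end{proposition}

\begin{proof}[\sc Proof of Proposition \ref{cubic}]
Put $\rr=\pp(q)$. The kernel of reduction modulo $\rr$ on $E(K)$ is generated by $qP$. For if $nP+R$ reduces to $O$, with $R$ torsion, then $q\mid\tau n$ and so $q\mid n$. Then $R$ reduces to $O$, and $R=O$ because $\rr\nmid\tau$.

Choose a generator $\pi$ of a positive power of $\rr$ with $\ord_\rr\pi>\ord_\rr w(qP)$. Choose $z_0,w_0\in\OO_K$ congruent to $z(qP),w(qP)$ modulo $\pi\OO_\rr$. Obtain $f_q$ by substituting $z=z_0+\pi X$ and $w=w_0+\pi Y$ in (\ref{model}).

In case (i) we have $\rr\notin S$. A zero of $f_q$ then gives an $\OO_S$-integral point $Q$ of (\ref{model}) with
\begin{equation}\label{disc}
z(Q)\equiv z(qP),\quad w(Q)\equiv w(qP)\pmod{\pi\OO_\rr}.
\end{equation}
So $Q$ reduces to $O$ modulo $\rr$, and $Q\neq O$ by the choice of $\pi$. Hence $Q=2^jnqP$ with $j\ge0$ and $n$ odd. This point has order $2$ modulo $\pp(2^{j+1}q)$, so it is not integral at that prime, a contradiction.

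Let $J_q$ be the set of $j\ge j_0$ for which $Q=2^jqP$ satisfies (\ref{disc}). The point $qP$ lies in a pro-$p$ subgroup of $E(K_\rr)$, where $p$ is the odd residue characteristic of $\rr$. Therefore $2^jqP\to qP$ as $2^j\to1$ in $\Z_p$, and $J_q$ is infinite. For $j\in J_q$, the point $2^jqP$ gives a zero of $f_q$ which is integral outside $G(q,j)$. This proves (ii).
\end{proof}

The following lemma is a standard application of Chebotarev's Theorem; compare \cite[Chapter I, \S2.2]{serre}.

\begin{lemma}\label{rare}
The upper density of the set of good primes with $2^J\mid n_\pp$ tends to $0$ as $J\to\infty$.
\end{lemma}

\begin{proof}[\sc Proof of Lemma \ref{rare}]
Let $H\subseteq\mathrm{GL}_2(\Z_2)$ be the image of the Galois action on the $2$-adic Tate module of $E$. We have $n_\pp\mid\#E(\mathbb F_\pp)=\det(1-\Frob_\pp)$. So the upper density is at most the Haar measure of $\{h\in H:2^J\mid\det(1-h)\}$. As $J\to\infty$, this tends to the measure of the zero set of the analytic function $\det(1-h)$ on the $2$-adic Lie group $H$. The Frobenius elements are dense and none of them is a zero. Thus the function is everywhere locally a non-zero power series, and its zero set has measure zero.
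\end{proof}

\section{Proof of Theorems \ref{quadratic} and \ref{rational}}

\begin{proof}[\sc Proof of Theorem \ref{quadratic}]
Let $S$ be recursive and not one-sided. Then $S$ is infinite. By Proposition~\ref{finite}, a finite table lists the test characters for which $S\cap C(\chi)$ is finite, together with these intersections. An algorithm containing this table answers every question put to the oracle in Proposition~\ref{oracle}. So $\Quad(S)$ is decidable. (We do not claim that the table can be computed from a program for $S$.) A one-sided set has upper density at most $1/2$, and (a) follows.

For (b) we may assume that $I\neq\emptyset$. For $i\in I$ choose $L_i$ and $\eps_i$ so that $W_i\setminus H_i$ has density zero, where $H_i=\PP_{L_i}^{\eps_i}$. We first arrange that each $W_i\setminus H_i$ is finite. If some index $j$ lies outside $I$, move all these sets into $W_j$. If not, $\bigcup H_i$ is Frobenian of density $1$, hence cofinite. In that case move each prime of $W_i\setminus H_i$ into the first $W_j$ for which it lies in $H_j$, if there is one. Either change gives a recursive partition close to the given one.

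\subsection{Definition of the $S_i$}
Enumerate $D_i$ without repetition so that at stage $s\ge0$ at most one number appears, and that number is at most $s$. Let $Y_0,Y_1,\dots$ be an effective list of all descriptions of Frobenian sets. Fix a recursive function $g$ with $g(j)\ge2^j$.

Starting from $(W_i)$, we move primes one at a time. We maintain a finite set $Z$, initially $\bigcup_{i\in I}(W_i\setminus H_i)$. Each move takes a prime from a specified infinite Frobenian set and assigns it to a specified part, where it may already lie. At the $j$-th move we take the first such prime which is outside $Z$ and has norm greater than $g(j)$, and we add it to $Z$. In particular no prime is moved twice.

At stage $s$, do the following for each $i\in I$ in turn.
\begin{enumerate}
\item Apply Proposition~\ref{conic} to $L_i$, $\eps_i$, the current set $Z$, and the sets
\begin{equation}\label{live}
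\PP_{L_i}^{-\eps_i}\setminus\bigcup_{k<s}B_{i,k},\qquad A_{i,e}\setminus\bigcup_{k<s,\ k\neq e}B_{i,k}\quad(0\le e<s),
\end{equation}
the first of which serves as $X_1$. Call the output $a_{i,s}$, $b_{i,s}$, $A_{i,s}$, $B_{i,s}$.
\item If $e$ enters $D_i$ at stage $s$, move a prime of $A_{i,e}\setminus\bigcup_{k\le s,\,k\neq e}B_{i,k}$ to the $i$-th part.
\item If $Y_s\setminus\bigcup_{k\le s}B_{i,k}$ is infinite, move one of its primes to the $i$-th part.
\end{enumerate}
The sets (\ref{live}) are Frobenian subsets of $\PP_{L_i}^{-\eps_i}$. If they are infinite for $s$, then they are infinite for $s+1$, by Proposition~\ref{conic}(i). So, by induction, steps (1) and (2) can always be carried out. Let $(S_i)$ be the resulting partition.

\subsection{Recursive sets}
Step (3) applies whenever $Y_s$ is cofinite, since the $B_{i,k}$ miss $H_i$. So there are infinitely many moves, and $S_i$ is infinite for $i\in I$. A prime $\pp$ can only be affected by the first $\log_2\mathbf N\pp$ moves. Hence $(S_i)$ is recursive. The same bound shows that the moved primes have density zero.

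\subsection{Solvability and Turing degrees}
Let $i\in I$ and $e\ge0$. The set $B_{i,e}$ misses $H_i$, and it misses the set $Z$ current when it was made. So it contains no prime of $W_i$, and no prime moved before that time. Every prime moved to the $i$-th part afterwards avoids $B_{i,e}$, except the one moved in step (2) when $e$ enters $D_i$. Therefore $S_i\cap B_{i,e}$ is empty if $e\notin D_i$, and is a single prime of $A_{i,e}$ if $e\in D_i$. By Proposition~\ref{conic}, the equation $x^2-a_{i,e}y^2=b_{i,e}$ is solvable in $\OO_{S_i}$ exactly when $e\in D_i$. In particular $D_i$ reduces to $\Quad(S_i)$.

For the reverse reduction it is enough, by Proposition~\ref{oracle}, to decide from $D_i$ whether $S_i$ meets a given $Y_s$. If $Y_s\setminus\bigcup_{k\le s}B_{i,k}$ is infinite, then it does, by step (3). Otherwise, list this finite set and test its members. It remains to examine $S_i\cap B_{i,k}$ for $k\le s$. This is empty when $k\notin D_i$. When $k\in D_i$, run the construction until its one element appears, and test whether that element is in $Y_s$.
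\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{rational}]
Run the construction with $K=\Q$, with $W_1=\{p:p\equiv1\bmod4\}$ and $W_2$ its complement, and with $L_1=L_2=\Q(i)$. No preliminary change is needed. Take $D_1=D_2$ non-recursive, and replace $g(j)$ by $\max(g(j),2^j)$. By Remark~\ref{signs}, the equations have the stated form.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[\sc Proof of Theorem \ref{main}]
If $n=1$ or $d=1$, then (a) fails by Proposition~\ref{oracle}(a). Being one-sided is unaffected by a change of density zero, so Theorem~\ref{quadratic} settles the case $n\ge2$, $d=2$ in both directions. It remains to prove (a) for $n=2$, $d=3$ and an arbitrary recursive partition. We use the notation of Section~\ref{elliptic}.

\subsection{Definition of the $S_i$}
Let $D$ be recursively enumerable and not recursive. For $1\le i\le t$ and $e\ge0$, choose recursively distinct prime numbers $q_{i,e}\ge\max(n_0,2^e)$ not dividing $2\tau$. Enumerate the pairs $(i,e)$ with $e\in D$, without repetition, as $(i_s,e_s)$ for $s\ge0$. Compute integers $k_0<k_1<\cdots$ with $k_s\in J_{q_{i_s,e_s}}$, and put
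$$G_s=G(q_{i_s,e_s},k_s).$$
These sets are pairwise disjoint, since $\ord_2n_\pp=k_s+1$ on $G_s$. Define $(S_i)$ by three rules.
\begin{enumerate}
\item The primes of $G_s$ go into $S_{i_s}$.
\item A prime $\pp(2^jq_{i,e})$, with $j\ge0$, which is not covered by rule (1) goes into $S_{i+1}$, where $S_{t+1}$ means $S_1$.
\item Every other prime of $W_i$ goes into $S_i$.
\end{enumerate}
Rule (2) is unambiguous, because $n_\pp$ determines $q_{i,e}$.

If $e\in D$, then $f_{q_{i,e}}$ has a zero over $\OO_{S_i}$, by rule (1) and Proposition~\ref{cubic}(ii). If $e\notin D$, then $q_{i,e}$ divides $n_\pp$ for no prime in any $G_s$. So all the primes $\pp(2^jq_{i,e})$ lie outside $S_i$, and there is no zero, by Proposition~\ref{cubic}(i). Thus cubic equations in two unknowns are undecidable over each $\OO_{S_i}$.

\subsection{Density}
Fix $J\ge1$, and consider the primes covered by rules (1) and (2) for which $2^J\nmid n_\pp$. Rule (1) contributes finitely many. The prime $\pp=\pp(2^jq_{i,e})$ satisfies $2^e\le n_\pp\le4\mathbf N\pp$, so rule (2) contributes $O(tJ\log X)$ primes of norm at most $X$. These primes therefore have density zero. By Lemma~\ref{rare}, the remaining ones have upper density tending to $0$ as $J\to\infty$. Hence $(S_i)$ is close to $(W_i)$.

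\subsection{Recursive sets}
Bad primes fall under rule (3). Given a good prime $\pp$, compute $n_\pp$. Since $k_s\ge s$, only finitely many of the sets $G_s$ need to be inspected for rule (1). Since $q_{i,e}\ge2^e$, only finitely many of the $q_{i,e}$ need to be inspected for rule (2). So the partition is recursive.
\end{proof}

\begin{proof}[\sc Proof of Corollary \ref{densities}]
In (a), both sets are one-sided by Theorem~\ref{quadratic}(a). Two sets $\PP_L^\eps$ and $\PP_{L'}^{\eps'}$ have a union of density $1$ only if $L=L'$ and $\eps=-\eps'$. The claim follows.

For (b), note that a recursive set with a density can be cut into recursive pieces in any computable proportions. To take a proportion $\rho$, list the set by norm and compute rationals $\rho_k$ with $|\rho_k-\rho|<1/k$. Select the $k$-th element when fewer than $k\rho_k$ have been selected so far. The statement about cubics now follows from Theorem~\ref{main}. For quadratic equations, the condition $\delta_i\le1/2$ is necessary by Theorem~\ref{quadratic}(a).

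Suppose all $\delta_i\le1/2$. By Theorem~\ref{main} it suffices to find a recursive partition into one-sided sets with these densities. For $t=2$, take $\PP_L^+$ and its complement. For $t\ge3$, merge the two smallest densities repeatedly until three groups remain, with totals $\Delta_1\ge\Delta_2\ge\Delta_3$. No total exceeds $1/2$, so $\Delta_2\ge1/4$. Take distinct quadratic extensions $L,L'$. Give the first group $\PP_L^+\cap\PP_{L'}^+$ together with a recursive subset of $\PP_L^+\cap\PP_{L'}^-$ of density $\Delta_1-1/4$. Give the second group $\PP_L^-\cap\PP_{L'}^+$ together with a recursive subset of $\PP_L^-\cap\PP_{L'}^-$ of density $\Delta_2-1/4$. Give the third group the remaining primes, all but finitely many of which lie in $\PP_{L'}^-$. The three sets are one-sided, and cutting them in the required proportions completes the proof.
\end{proof}

\end{document}
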